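\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\xb}{\bar{x}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\sketch}{\noindent\emph{(Proof Sketch)} }

\title{Price Competition in Networked Markets:\\ What Exactly Do Monopolies Cost?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider markets in which sellers with convex production costs price the edges of a network and a continuum of buyers purchase paths from a source to a sink. Anshelevich and Sekar proved that with $M$ monopolies there is an equilibrium within a factor $1+M/2$ of the optimal welfare for concave inverse demand, and $1+M$ for log-concave inverse demand. We remove the assumption on the shape of demand. For every continuous demand curve and every $M\ge1$, we determine whether an equilibrium of the kind they study exists in all networks, and we give its exact worst-case efficiency. Existence for all $M$ turns out to be equivalent to regularity of the demand.

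Two tight one-parameter bounds follow. The first is $1+M/(1+\rho)$ for $\rho$-concave inverse demand with $-1<\rho\le1$. It contains both earlier bounds and shows that the loss remains linear in $M$ for heavy-tailed demand. The second covers the whole range from full efficiency to unbounded loss, and lowers the known exponential bound to the optimal $(e^M-1)/M$. We also extend the bounds to arbitrary bundles, and the first bound to equilibria of multiple-source networks that serve every source.
\end{abstract}

\section{Introduction}
A buyer often needs several goods at once, and each of them may or may not have a substitute. Networks give a simple description of such markets:
\begin{itemize}
\item each edge is a good, priced by its own seller;
\item each buyer wants the edges of one path between two given nodes.
\end{itemize}
An edge that lies on every path is a \emph{monopoly}. Each monopoly adds its own markup, and together these markups exclude buyers whom it would be efficient to serve. Our question is the following: given only the demand curve and the number of monopolies, exactly how much welfare can be lost?

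\subsection*{The Market and Its Equilibria}
We work in the two-stage game of Anshelevich and Sekar~\cite{AS}. Sellers post prices, buyers choose cheapest paths, and sellers then produce what is demanded, at a convex cost. Demand is described by a curve $\lambda$, where $x$ buyers have value at least $\lambda(x)$. The game has implausible equilibria, for instance those in which two sellers block all trade with prohibitive prices. Following~\cite{AS}, we concentrate on equilibria in which trade occurs and every edge other than a monopoly is priced at marginal cost. We call them \emph{robust}. The \emph{efficiency} of a solution is the optimal welfare divided by its welfare.

\subsection*{Monopolies and the Shape of Demand}
It is shown in~\cite{AS} that a robust equilibrium exists when $\lambda$ has monotone price elasticity (MPE). The main theorem there bounds its efficiency by $1+M/2$ for concave $\lambda$ and by $1+M$ for log-concave $\lambda$. Both bounds are tight over their classes. They leave open the efficiency of a given curve, and what happens for most curves outside these classes. The authors also ask for a description of welfare by a single parameter covering most demand functions.

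\subsection{Our contributions}
Let $\eta_M(\lambda)$ be the efficiency of the best robust equilibrium, in the worst case over all costs and all networks with $M$ monopolies.

\vskip5pt\noindent\textbf{Single-Source Single-Sink Networks.}
\begin{enumerate}
\item We give a necessary and sufficient condition on $(\lambda,M)$ for robust equilibria to exist in every instance (Theorem~\ref{thm:exist}). It holds for all $M$ exactly when $\lambda$ is \emph{regular}, meaning that the revenue $x\lambda(x)$ is concave up to its first maximum. This class is strictly larger than MPE.
\item We determine $\eta_M(\lambda)$ for every continuous curve (Theorem~\ref{thm:main}). For example, suppose that $\lambda$ is strictly decreasing and continuously differentiable, with concave revenue. Put $g(x)=\lambda(x)-Mx|\lambda'(x)|$ and $z_+=\max\{z,0\}$. Then
\begin{equation}\label{eq:intro}
\eta_M(\lambda)=1+\sup_{x>0:\ g(x)\ge0}\
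\frac{\int_x^T\big(\lambda(y)-\max_{[x,y]}g\big)_+\,dy}{\int_0^x\big(\lambda(y)-g(x)\big)\,dy},
\end{equation}
where $T$ is the population of buyers.
\item The value is unchanged if all Nash equilibria with positive trade are admitted, provided that $\lambda$ is regular, or that $M\ge2$ and $\lambda$ is smooth in the sense of Section~\ref{sec:prelim}.
\end{enumerate}

\subsubsection*{Efficiency for classes of demand functions}
The formula yields the following values, none of which can be improved (Theorem~\ref{thm:classes} and the discussion after it).
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
\hline
Demand & Bound in~\cite{AS} & Exact worst case\\
\hline
$\rho$-concave $\lambda$, $-1<\rho\le1$ & classes $\rho=0$ and $\rho=1$ & $1+\frac{M}{1+\rho}$\\
$x^{1-\beta}|\lambda'|$ non-decreasing, $\beta>-\frac1M$ & classes $\beta=0$ and $\beta=1$ & $\frac{(1+M\beta)^{1+1/\beta}-1}{M(1+\beta)}$\\
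$x|\lambda'|$ non-decreasing ($\beta=0$) & $\frac{M}{M-1}e^{M-1}$ & $\frac{e^M-1}{M}$\\
$\lambda=1-x^\alpha$ & $(1+M\alpha)^{1/\alpha}$ for $\alpha\ge1$ & $\frac{(1+M\alpha)^{1+1/\alpha}}{1+M+M\alpha}$\\
\hline
\end{tabular}
\end{center}
The ranges in the first two rows end exactly where the loss becomes unbounded.

\vskip5pt\noindent\textbf{More General Markets.}
The upper bounds in the table carry over to arbitrary families of bundles, with virtual monopolies in place of monopolies (Theorem~\ref{thm:bundles}). In networks with many sources and sinks, the bound $1+M/(1+\rho)$ holds for every robust equilibrium that serves all sources, however many there are (Theorem~\ref{thm:multi}).

\subsection{Related Work}
\noindent\textbf{Price Competition in Networks.}
The closest work is~\cite{AS}. We take from it the model, the reduction to minimum-cost flows, the rule that divides the markup equally among the monopolies, and the argument that other edges can be bypassed. Earlier, Chawla and Roughgarden~\cite{CR} and Chawla and Niu~\cite{CN} studied sellers with capacities instead of costs. The exponential bound of~\cite{AS} extends a bound of~\cite{CN}.

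\vskip3pt\noindent\textbf{Complementary Goods.}
A path of monopolies is Cournot's model of perfect complements; see Amir and Gama~\cite{AG} for existence and uniqueness in that model. For two sellers without costs and any discrete demand, Babaioff, Blumrosen and Nisan~\cite{BBN17} prove that non-trivial equilibria exist and bound the price of stability asymptotically. Theorem~\ref{thm:exist} shows that convex costs can destroy existence. The same authors study overlapping bundles in~\cite{BBN16}.

\vskip3pt\noindent\textbf{Curvature of Demand.}
Regularity and the use of the concave majorant of revenue go back to Myerson~\cite{My}. Anderson and Renault~\cite{AR} bound deadweight loss in quantity competition by comparing the demand with a tangent curve of extremal generalized concavity. Our closed forms use the same comparison, and the case $M=1$ of our second family is essentially their monopoly bound. That family corresponds to the strongly regular distributions of Cole and Roughgarden~\cite{CoR}. For quantity competition, Tsitsiklis and Xu~\cite{TX} reduce worst-case bounds to linear costs. No such reduction holds for the best equilibrium of our game, which is why a running maximum appears in~\eqref{eq:intro}.

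\section{Definitions and Preliminaries}\label{sec:prelim}
An instance consists of a directed graph with at least one $s$-$t$ path, a cost $C_e$ for each edge, and a curve $\lambda:[0,T]\to[0,\infty)$. The curve is continuous and non-increasing, with $\lambda(0)>0$. Each $C_e$ is convex, with continuous derivative $c_e$ and $C_e(0)=c_e(0)=0$. An edge is \emph{free} if $C_e\equiv0$. There are $M\ge1$ monopolies; for $M=0$ an optimal equilibrium exists~\cite[Claim 3.1]{AS}. A flow of size $x$ with edge loads $x_e$ has welfare $\int_0^x\lambda-\sum_eC_e(x_e)$.

\vskip3pt\noindent\textbf{Nash Equilibrium Pricing.}
Prices $p_e$ are non-negative. If the cheapest path has price $P$, a flow is a \emph{best response} if it uses only cheapest paths and its size $x$ maximizes $\int_0^x\lambda-Px$. Thus $x>0$ implies $\lambda(x)\ge P$, and $x<T$ implies $\lambda(x)\le P$. Prices and a best response form a \emph{Nash equilibrium} if no seller can raise its profit $p_ex_e-C_e(x_e)$ by changing its price, whichever best response follows.

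An equilibrium is \emph{non-trivial} if $x>0$. It is \emph{robust} if, in addition, $p_e=c_e(x_e)$ for every non-monopoly $e$. In~\cite{AS} this property is derived from two axioms, Non-Trivial Pricing and Local Dominance; we take it as the definition.

Let $\eta_M(\lambda)$ be the supremum, over instances with demand $\lambda$ and $M$ monopolies, of the optimal welfare divided by the supremum of the welfare of robust equilibria. It is $\infty$ if some instance has no robust equilibrium. Define $\eta^{\all}_M(\lambda)$ in the same way with all non-trivial equilibria, so that $\eta_M^{\all}\le\eta_M$.

\subsubsection*{Classes of inverse demand functions}
Let $\Phi(x)=x\lambda(x)$ be the revenue and let $\xb>0$ be its smallest maximizer. Put $\psi_a(u)=(u^a-1)/a$ and $\psi_0(u)=\ln u$. The last two conditions below are imposed only where $\lambda>0$.
\begin{description}
\item[Regular:] $\Phi$ is concave on $[0,\xb]$.
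\item[Smooth:] $\lambda$ is strictly decreasing, differentiable on $(0,T)$, and $\lambda(T)=0$.
\item[Class $\mathcal I_\rho$ ($\rho$-concave inverse demand):] $\psi_\rho(\lambda(x))$ is concave in $x$. So $\mathcal I_1$ consists of the concave curves and $\mathcal I_0$ of the log-concave (MHR) curves.
\item[Class $\mathcal D_\beta$ ($\beta$-concave direct demand):] $\lambda(x)$ is a concave function of $\psi_\beta(x)$ for $x>0$. For differentiable curves, this says that $x^{1-\beta}|\lambda'(x)|$ is non-decreasing.
\end{description}
A curve is MPE in the sense of~\cite{AS} if $x|\lambda'|/\lambda$ is non-decreasing and tends to $0$ at $0$. Such a curve is regular, because on $(0,\xb)$ the derivative $\Phi'=\lambda\cdot(1-x|\lambda'|/\lambda)$ is a product of non-negative non-increasing factors.

\vskip3pt\noindent\textbf{Min-Cost Flows and the Social Optimum.}
Let $R(x)$ be the minimum cost of a flow of size $x$. The following facts are from~\cite{AS}; Appendix~\ref{app:prelim} has a short proof.

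\begin{lemma}\label{lem:flow}
The marginal costs $c_e(x_e)$ at a min-cost flow depend only on its size $x$, and do so continuously. Let $r(x)$ be the least total marginal cost of a path. Every used path attains $r(x)$, the function $r$ is non-decreasing, and $R(x)=\int_0^xr$. The same holds for any family of bundles, and without assuming $c_e(0)=0$.
\end{lemma}

A \emph{profile} is a continuous non-decreasing $r:[0,T]\to[0,\infty)$ with $r(0)<\lambda(0)$. In an instance with profile $r$, a min-cost flow of size $x$ and the optimum have welfare
\[
W_r(x)=\int_0^x(\lambda-r),\qquad \OPT_r=\int_0^T(\lambda-r)_+ .
\]

\noindent\textbf{Thresholds and Crossings.}
Let $\hat\Phi$ be the least concave majorant of $\Phi$ on $[0,\xb]$, and let $K=\{x\in[0,\xb]:\hat\Phi(x)=\Phi(x)\}$. The set $K$ is closed and contains $0$ and $\xb$. The components of $[0,\xb]\setminus K$ are open intervals, which we call \emph{gaps}, and $\hat\Phi$ is affine on each. Thus $\lambda$ is regular exactly when there are no gaps.

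Let $\phi_+\le\phi_-$ be the right and left derivatives of $\hat\Phi$, with the conventions $\phi_-(0)=\lambda(0)$ and $\phi_+(\xb)=0$. Define
\[
L=M\phi_+-(M-1)\lambda,\qquad U=M\phi_--(M-1)\lambda .
\]
For regular differentiable curves, both equal $g$ on $(0,\xb)$. At $x\in[0,\xb]$, a profile $r$ is \emph{below} if $r(x)<L(x)$, is \emph{above} if $r(x)>U(x)$, and otherwise \emph{crosses}. So $r$ crosses at $x$ exactly when
\begin{equation}\label{eq:cross}
\phi_+(x)\le\frac{(M-1)\lambda(x)+r(x)}{M}\le\phi_-(x).
\end{equation}

\begin{lemma}\label{lem:hull}
\begin{enumerate}
\item[(i)] Let $\tau\ge0$ and $0<x\le\xb$. Then $x$ maximizes $\Phi(y)-\tau y$ over $[0,T]$ if and only if $x\in K$ and $\phi_+(x)\le\tau\le\phi_-(x)$.
\item[(ii)] We have $L\le U\le\lambda$, $L(0)=\lambda(0)$ and $L(\xb)\le0$. Both $L$ and $U$ have left limit $U(x)$ and right limit $L(x)$ at $x$. In particular, $L$ is lower and $U$ is upper semicontinuous.
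\item[(iii)] The crossings of a profile form a closed subset of $(0,\xb]$. On an interval with no crossing, the profile is above throughout or below throughout.
\end{enumerate}
\end{lemma}

\section{Existence of Equilibrium Prices}\label{sec:exist}
We show that crossings in $K$ always give equilibria, and that in suitable networks nothing else does. Here and later we sketch the arguments and give full proofs in the Appendix.

\begin{lemma}\label{lem:suff}
If the profile of an instance crosses at $x\in K$, then the instance has a robust equilibrium whose flow is a min-cost flow of size $x$.
\end{lemma}
\sketch We use the pricing rule of~\cite{AS}: each edge charges its marginal cost, and each monopoly adds $(\lambda(x)-r(x))/M$. By~\eqref{eq:cross} and Lemma~\ref{lem:hull}(i), a monopoly prefers the volume $x$ to every other volume. \qed

\medskip
Given a profile $r$ with $r(0)=0$, extended as a constant beyond $T$, we build two instances with $M$ monopolies and profile $r$.
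\begin{itemize}
\item $N(r)$ is a path of $M$ free edges followed by two parallel links, each with marginal cost $u\mapsto r(2u)$.
\item $\Pi(r)$ is a path of $M$ edges. The first has marginal cost $r$ and the others are free.
\end{itemize}

\begin{lemma}\label{lem:nec}
Let $r$ be a profile with $r(0)=0$ and $r>0$ on $(\xb,T]$.
\begin{enumerate}
\item[(i)] The size of every robust equilibrium of $N(r)$ is a crossing in $K$.
\item[(ii)] If $M\ge2$ and $\lambda$ is smooth, the size of every non-trivial equilibrium of $\Pi(r)$ is a crossing in $K$.
\item[(iii)] If $\lambda$ is regular, every non-trivial equilibrium of $\Pi(r)$ has size $x\le\xb$, and either $\lambda(x)=\lambda(0)$ or $r(x)\le U(x)$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:exist}
Every instance with demand $\lambda$ and $M$ monopolies has a robust equilibrium if and only if
\begin{equation}\tag{$E_M$}
[0,b]\subseteq K\quad\text{and}\quad L(b)\le0\qquad\text{for some }b\in(0,\xb].
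\end{equation}
The conditions $(E_M)$ hold for all $M\ge1$ if and only if $\lambda$ is regular. If $M\ge2$, $\lambda$ is smooth and $(E_M)$ fails, then some path of $M$ edges has no non-trivial equilibrium at all.
\end{theorem}
\sketch Under $(E_M)$, every profile crosses in $(0,b]$. Otherwise a profile can stay below until it reaches a gap, and rise above inside that gap. \qed

\section{Exact Effects of Demand Curves and Monopolies on Efficiency}\label{sec:eff}
\subsection*{Main Result: Every Demand Curve}
Suppose that the last crossing is at $x$, where the marginal cost is $c$. Before $x$ the marginal cost is at most $c$. After $x$ it must avoid further crossings, and this may force it to rise, which lowers the optimum. The worst instance lets it rise as little as possible. We now describe this lowest trajectory.

Let $\mathcal Z$ be the family of sets obtained from $[0,\xb]$ by deleting finitely many gaps. A \emph{start} for $Z\in\mathcal Z$ is a pair $(x,c)$ with
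\[
x\in Z,\qquad 0\le c<\lambda(0),\qquad L(x)\le c\le U(x).
\]
Its \emph{floor} $\ell:[x,T]\to[0,\infty)$ is defined from left to right. It begins at $\ell(x)=c$ and keeps its current level outside $Z$. Suppose that it arrives at level $h$ at a component $J$ of $Z\cap(x,\xb]$.
\begin{itemize}
\item If $L>h$ throughout $J$, we say that $J$ is \emph{passed}, and set $\ell=h$ on $J$.
\item Otherwise $J$ is \emph{climbed}, and $\ell(y)=\max\{h,\ \sup_{z\in J,\,z\le y}U(z)\}$ for $y\in J$.
\end{itemize}
Finally, put
\[
F(Z,x,c)=1+\frac{\int_x^T(\lambda-\ell)_+}{\int_0^x(\lambda-c)} .
\]
The denominator is positive, because $x>0$, $c\le\lambda(x)$ and $c<\lambda(0)$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be any demand curve and let $M\ge1$. If $(E_M)$ fails, then $\eta_M(\lambda)=\infty$. If it holds, then
\[
\eta_M(\lambda)=\sup\{F(Z,x,c):\ Z\in\mathcal Z,\ (x,c)\text{ a start for }Z\},
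\]
and $Z=K$ suffices when there are finitely many gaps. Moreover, $\eta_M^{\all}(\lambda)=\eta_M(\lambda)$ if $\lambda$ is regular, or if $M\ge2$ and $\lambda$ is smooth.
\end{theorem}
\sketch After its last crossing, a profile stays on one side of the thresholds on each component. This forces it to dominate the floor, and the upper bound follows from Lemma~\ref{lem:suff}. Conversely, a small perturbation of the floor is a profile with no crossing in $Z$ after $x$. Lemma~\ref{lem:nec} turns it into an instance with no better equilibrium. \qed

\medskip
For a regular curve, $Z=[0,\xb]$. The only possible component $(x,\xb]$ is climbed, since $L(\xb)\le0$. Hence for $y>x$,
\begin{equation}\label{eq:regfloor}
\ell(y)=\max\Big\{c,\ \sup_{x<z\le\min\{y,\xb\}}U(z)\Big\}.
\end{equation}
This gives~\eqref{eq:intro}: under its hypotheses $g\le0$ beyond $\xb$, so those points affect neither the running maximum nor the supremum.

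\subsection*{Closed Forms: Two One-Parameter Classes}
\begin{theorem}\label{thm:classes}
For $M\ge1$, $-1<\rho\le1$ and $\beta>-1/M$,
\[
\sup_{\lambda\in\mathcal I_\rho}\eta_M(\lambda)=1+\frac{M}{1+\rho},\qquad
\sup_{\lambda\in\mathcal D_\beta}\eta_M(\lambda)=B_M(\beta):=\frac{(1+M\beta)^{1+1/\beta}-1}{M(1+\beta)},
\]
where $B_M(0)=(e^M-1)/M$. The suprema are infinite for $\rho=-1$ and for $\beta=-1/M$. All these curves are regular, so the same statements hold for $\eta_M^{\all}$.
\end{theorem}
\sketch At a start, $\lambda(x)-c\le Mx|\lambda'_+(x)|$. Comparing $\lambda$ with the extremal curve of its class that is tangent at $x$ bounds the lost welfare. Equality is approached by curves that are flat on $[0,1]$ and extremal afterwards. \qed

\subsubsection*{Discussion}
\begin{enumerate}
\item The cases $\rho=1$ and $\rho=0$ are the main theorem of~\cite{AS}. Its bound for the curves $(1-x)^\alpha$, $\alpha\ge1$, is now seen to hold on all of $\mathcal I_{1/\alpha}$. Negative $\rho$ allows power-law tails. For instance, $\lambda=(1+x)^{-a}$ with $a>1$ has efficiency at most $1+Ma/(a-1)$, for every $T$.

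\item The function $B_M$ tends to $1$ as $\beta\to\infty$, equals $1+M/2$ at $\beta=1$, and diverges as $\beta\downarrow-1/M$. At $\beta=0$ it improves by a factor of order $M$ on the bound $\frac{M}{M-1}e^{M-1}$ obtained in the proof of~\cite[Claim 4.4]{AS}.

\item Let $\lambda=1-x^\alpha$ on $[0,1]$, with $\alpha>0$, and put $k=1+M\alpha$. Then $g=1-kx^\alpha$ decreases, so every floor is constant. For $c=g(x)\ge0$ we have
\[
\int_0^1(\lambda-c)_+=\frac{\alpha}{\alpha+1}k^{1+1/\alpha}x^{\alpha+1},\qquad
\int_0^x(\lambda-c)=\Big(k-\frac1{\alpha+1}\Big)x^{\alpha+1}.
\]
Hence $\eta_M(\lambda)=k^{1+1/\alpha}/(1+M+M\alpha)$. For linear demand this is $(M+1)^2/(2M+1)$.

\item \emph{Rising marginal costs can be asymptotically $M$ times worse than constant ones.} Let $M\ge2$ and $\theta=1-1/M$. Take $\lambda=1$ on $[0,1]$ and $\lambda(y)=\theta+1/(My)$ on $[1,T]$. This curve is regular but not MPE. Here $\xb=T$, $L(1)=0$, $U(1)=1$, and for $y>1$ we have $U(y)=\theta(1-1/y)$ and $\lambda(y)-U(y)=1/y$.

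A constant profile $c\le U(T)$ crosses at $T$, which is optimal. A constant profile $c\in(U(T),1)$ crosses at $1$. As $(\lambda-c)_+/(1-c)$ is non-increasing in $c$, the efficiency there is at most
\[
1+M\int_1^T\Big(\frac1{My}+\frac\theta T\Big)dy\le M+\ln T.
\]
In contrast, as $T\to\infty$, the start $(1,U(z))$ with $z=\ln T$ gives
\[
\eta_M(\lambda)\ge\frac{\ln(T/z)}{1/M+\theta/z}=(1-o(1))\,M\ln T .
\]
\end{enumerate}

\section{Beyond Networks: Arbitrary Bundles}\label{sec:bundles}
Now replace the paths by any non-empty family of non-empty bundles of goods. Allow $c_e(0)\ge0$, and assume only that $r(0)<\lambda(0)$. A good is a \emph{virtual monopoly} at $x$ if it belongs to every bundle of marginal cost $r(x)$ in a min-cost allocation of size $x$. Let $V(x)$ be the number of such goods. They are also virtual monopolies in the sense of~\cite{AS}, so the next result extends the efficiency bounds of~\cite[Theorem 5.1]{AS}.

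\begin{theorem}\label{thm:bundles}
Let $\lambda$ be regular, with $\Phi$ non-increasing on $[\xb,T]$. Let $M\ge1$ be an upper bound for $V$ on $(0,T]$. Then there is a Nash equilibrium, of some size $x>0$, with efficiency at most $\eta_M(\lambda)$. It is optimal if $V(x)=0$. Otherwise, the upper bounds of Theorem~\ref{thm:classes} also hold for it with $V(x)$ in place of $M$.
\end{theorem}
\sketch We raise prices one good at a time, as in the treatment of uniform demand in~\cite{AS}, but we cap every markup at a common value. The resulting bundle price is continuous in the volume and the cap. We start at the last crossing and move both until the market clears. \qed

\section{Multiple-Source Networks}\label{sec:multi}
Suppose that each of $k$ markets has its own source, sink and curve $\lambda_i$ on $[0,T_i]$, and that each seller posts one price for all markets. An edge is a monopoly \emph{of market $i$} if it lies on all paths of that market.

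Here we call an equilibrium \emph{robust} if $p_e\ge c_e(x_e)$ for all $e$, with equality whenever $e$ lies on some but not all paths of some market. Let $q_i$ and $P_i$ be the volume and the cheapest price in market $i$. The equilibrium \emph{serves} market $i$ if $q_i>0$ and $\lambda_i(y)<P_i$ for all $y\in(q_i,T_i]$. The second condition says that indifferent buyers purchase; it is automatic when $\lambda_i$ is strictly decreasing.

\begin{theorem}\label{thm:multi}
Suppose that each market has at most $M$ monopolies and that each $\lambda_i$ lies in $\mathcal I_\rho$, where $-1<\rho\le1$. Then every robust equilibrium that serves all markets has efficiency at most $1+M/(1+\rho)$. This bound is tight.
\end{theorem}
\sketch The loss in a market is at most quadratic in its total markup. Cauchy--Schwarz divides this loss among the monopolies, and each share is paid for by that seller's profit. \qed

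\medskip
A geometric example of a standard kind shows that the markets must be served. Let $k$ markets share one free link. In market $j$ all buyers have value $4^{-j}$ and the population is $4^j$, except that market $1$ has population $8$. The price $1/4$ earns $2$, while a price $4^{-j}$ with $j\ge2$ earns less than $1/4+4/3$. So the equilibrium has welfare $2$, whereas the optimum is $k+1$.

\section{Conclusions and Future Work}
For single-source single-sink networks, both the guaranteed existence and the worst-case efficiency of robust equilibria are now determined by $\lambda$ and $M$, with no assumption on the shape of $\lambda$.

Two limits of our results should be noted. First, if $\lambda$ is irregular and either $M=1$ or $\lambda$ is not smooth, we only prove $\eta_M^{\all}\le\eta_M$; equilibria that are not robust might do better. Second, Theorem~\ref{thm:multi} does not assert existence, which can fail with two sources~\cite{AS}. It would be interesting to know what mixed equilibria achieve in the instances that have no non-trivial pure equilibrium.

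\appendix
\section{Proofs from Section 2: Min-Cost Flows and Crossings}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
By convexity, an allocation has minimum cost for its size if and only if every used bundle has least marginal cost. Given two min-cost allocations of the same size, the total cost is constant on the segment joining them. So each $C_e$ is affine between the two loads, and the two values of $c_e$ agree.

The optimality condition is preserved under limits. Together with compactness and the uniqueness just shown, this gives continuity in $x$. For min-cost allocations of sizes $x$ and $y$,
\[
R(y)-R(x)\ge\sum_ec_e(x_e)(y_e-x_e)\ge r(x)(y-x).
\]
Thus $r(x)$ is a subgradient of $R$ at every $x$. As $r$ is continuous, $R$ is convex with derivative $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hull}]
(i) A line through $(x,\Phi(x))$ lies above $\Phi$ on $[0,\xb]$ if and only if it lies above $\hat\Phi$. This happens exactly when $x\in K$ and the slope is a supergradient of $\hat\Phi$ at $x$. Points $y>\xb$ add no constraint, since $\Phi(y)-\tau y\le\Phi(\xb)-\tau\xb$.

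(ii) From $\Phi(x)\le\hat\Phi(x)\le\lambda(0)x$ we get $\phi_+(0)=\lambda(0)$, so $L(0)=\lambda(0)$. Also $L(\xb)=-(M-1)\lambda(\xb)\le0$. For $x\in K\setminus\{0\}$, concavity gives $\phi_-(x)\le\hat\Phi(x)/x=\lambda(x)$. If $x$ lies in a gap with right end $b$, then $\phi_-(x)=\phi_-(b)\le\lambda(b)\le\lambda(x)$. Hence $U\le\lambda$. The one-sided limits follow from those of the derivatives of a concave function.

(iii) By semicontinuity, the sets where $r$ is above and below are relatively open. They are disjoint, and $r$ is below at $0$. The claims follow, the second by connectedness.
\end{proof}

\section{Proofs from Section 3: Existence of Equilibrium Prices}
We repeatedly use the following consequence of convexity. For all $y$,
\begin{equation}\label{eq:conv}
c_e(x_e)y-C_e(y)\le c_e(x_e)x_e-C_e(x_e).
\end{equation}
In particular, the right side is non-negative, and a seller who charges marginal cost never gains by lowering its price.

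\begin{proof}[Proof of Lemma~\ref{lem:suff}]
Take a min-cost flow of size $x>0$, and put $m=(\lambda(x)-r(x))/M$. This is non-negative because $r(x)\le U(x)\le\lambda(x)$. Price each edge at $c_e(x_e)$ and add $m$ on each monopoly. The used paths are cheapest and have price $\lambda(x)$, so the flow is a best response.

\emph{Monopolies.} Let $\tau=\lambda(x)-m$. If a monopoly $e$ changes its price and then sells $y>0$, its new price is at most $c_e(x)+\lambda(y)-\tau$. So its profit is at most
\[
[c_e(x)y-C_e(y)]+[\Phi(y)-\tau y],
\]
and this also holds for $y=0$. The first bracket is largest at $y=x$ by~\eqref{eq:conv}, and so is the second by~\eqref{eq:cross} and Lemma~\ref{lem:hull}(i). At $y=x$ their sum is the current profit.

\emph{Other edges.} By~\eqref{eq:conv}, it is enough to show that some cheapest path avoids a given non-monopoly $e$; a price increase then loses all flow. This is clear unless every used path contains $e$. In that case, let $A$ and $B$ be the sets of nodes that come before and after $e$, respectively, on some used path.

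Take any $s$-$t$ path avoiding $e$. Let $b$ be its first node in $B$, and let $a$ be its last node in $A$ that comes no later than $b$. Each edge between $a$ and $b$ has its tail outside $B$ and its head outside $A$. Each used edge other than $e$ has both ends in $A$ or both in $B$. So the segment from $a$ to $b$ is unused, and has marginal cost $0$.

Extend this segment by a prefix of a used path ending at $a$ before $e$, and by a suffix of a used path starting at $b$ after $e$. Used paths are shortest in marginal cost. So the prefix costs at most the distance from $s$ to the tail of $e$, and the suffix at most the distance from the head of $e$ to $t$. The resulting walk avoids $e$ and has marginal cost at most $r(x)$. It therefore contains a cheapest path.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nec}]
Consider an equilibrium of size $x>0$ in either network. The cheapest path has price $\lambda(x)$. Otherwise $x=T$ and the price is below $\lambda(T)$, so a monopoly would gain from a small increase. For a monopoly $e$, put
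\[
\tau_e=\lambda(x)-p_e\ge0,\qquad \pi_e(y)=\Phi(y)-\tau_ey-C_e(y).
\]
Its profit is $\pi_e(x)$, which is non-negative because it could price itself out of the market. We claim that
\begin{equation}\label{eq:dev}
\pi_e(y)\le\pi_e(x)\qquad\text{if $\lambda(y)\ne\lambda(x)$ or $e$ is free.}
\end{equation}
If $\lambda(y)\le\tau_e$, then $\pi_e(y)\le0$. Suppose that $\lambda(y)>\tau_e$. If $\lambda(y)\ne\lambda(x)$, the price $\lambda(y)-\tau_e$ is a deviation to which the volume $y$ is a best response. If $\lambda(y)=\lambda(x)$ and $e$ is free, the price $p_e-\delta$ sells at least $y$, and we let $\delta\downarrow0$. This proves~\eqref{eq:dev}.

(i) Let the parallel links carry $x_1\ge x_2$. Their prices are $r(2x_1)\ge r(x)\ge r(2x_2)$. The first link is used, so it is cheapest, and all three values are equal. Hence the average of the $\tau_e$ is $\tau=((M-1)\lambda(x)+r(x))/M$. Averaging~\eqref{eq:dev} shows that $x$ maximizes $\Phi(y)-\tau y$. If $x>\xb$, then $\tau>0$ and $\xb$ gives a larger value. So $x\le\xb$, and Lemma~\ref{lem:hull}(i) gives $x\in K$ and~\eqref{eq:cross}.

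In $\Pi(r)$ we have
\begin{equation}\label{eq:sum}
\sum_e\big(\tau_e+c_e(x)\big)=(M-1)\lambda(x)+r(x).
\end{equation}
Also $x\le\xb$. Otherwise $\lambda(\xb)>\lambda(x)$ and $C_1(\xb)<C_1(x)$, so the first edge violates~\eqref{eq:dev} at $y=\xb$.

(ii) Here $0<x\le\xb<T$, and $x$ maximizes every $\pi_e$. So $\Phi'(x)=\tau_e+c_e(x)$ for all $e$. Since $M\ge2$, some edge is free. Lemma~\ref{lem:hull}(i), applied to it, gives $x\in K$ and $\phi_+(x)\le\Phi'(x)\le\phi_-(x)$. With~\eqref{eq:sum}, this is~\eqref{eq:cross}.

(iii) Suppose that $\lambda(x)<\lambda(0)$. Then $\lambda(y)>\lambda(x)$ for $0<y<x$, since otherwise the concave function $\Phi$ would be linear on $[0,x]$. Letting $y\uparrow x$ in~\eqref{eq:dev} gives $\tau_e+c_e(x)\le\phi_-(x)$. Summing and using~\eqref{eq:sum} gives $r(x)\le U(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Assume $(E_M)$. Every profile is below at $0$ and is not below at $b$. By Lemma~\ref{lem:hull}(iii) it crosses in $(0,b]\subseteq K$, and Lemma~\ref{lem:suff} applies.

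Now suppose that $(E_M)$ fails, and let $b\ge0$ be maximal with $[0,b]\subseteq K$. Then $L>0$ on $[0,b]$, so $b<\xb$. By lower semicontinuity, $L>0$ on $[0,b+\varepsilon]$ for some $\varepsilon>0$. By maximality of $b$, this interval contains an open interval $I$ disjoint from $K$.

Let $r$ be $0$ to the left of $I$, linear on $I$, and $2\lambda(0)$ to the right of $I$. It is below to the left of $I$ and above to the right, so it has no crossing in $K$. Parts (i) and (ii) of Lemma~\ref{lem:nec} give the two non-existence statements.

Finally, a regular curve satisfies every $(E_M)$ with $b=\xb$. Conversely, $(E_1)$ gives $b\in K$ with $\phi_+(b)\le0$. Then $b$ maximizes $\Phi$, so $b=\xb$ and $K=[0,\xb]$.
\end{proof}

\section{Proofs from Section 4: Efficiency}
\subsection{Proof of Theorem~\ref{thm:main}}
If $(E_M)$ fails, all claims follow from Theorem~\ref{thm:exist}. Assume that it holds, and let $F^*$ be the supremum in the statement. The profile $r\equiv0$ crosses in $K$, so starts exist and $F^*\ge1$.

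\vskip3pt\noindent\textbf{Upper bound.}
Let $r$ be any profile. For a closed set $Z$ with $K\subseteq Z\subseteq[0,\xb]$, let $x_Z$ be the last crossing of $r$ in $Z$. It exists by $(E_M)$ and Lemma~\ref{lem:hull}(iii). By Lemma~\ref{lem:suff}, it suffices to prove
\begin{equation}\label{eq:upper}
\OPT_r\le F^*\cdot W_r(x_K).
\end{equation}

Fix $Z\in\mathcal Z$, and put $x=x_Z$ and $c=r(x)$. Since $c\le U(x)\le\lambda(x)$, we have $\lambda\ge c\ge r$ on $[0,x]$. If $c=\lambda(0)$, then $\lambda(x)=r(x)$ and $W_r(x)=\OPT_r$. Otherwise $(x,c)$ is a start, and we claim that $r\ge\ell$ on $[x,T]$.

We argue from left to right. Where the floor keeps its level, the inequality persists because $r$ is non-decreasing. Suppose that the floor arrives at level $h$ at a climbed component $J$. Then $r\ge h$ on $J$, and some $z\in J$ has $L(z)\le h\le r(z)$. So $r$ is not below at $z$. There is no crossing in $J$, and hence $r>U$ throughout $J$ by Lemma~\ref{lem:hull}(iii). Monotonicity of $r$ now gives $r\ge\ell$ on $J$, proving the claim. Therefore
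\[
\frac{\OPT_r}{W_r(x)}=1+\frac{\int_x^T(\lambda-r)_+}{\int_0^x(\lambda-r)}\le F(Z,x,c).
\]
In both cases $\OPT_r\le F^*\cdot W_r(x_Z)$.

If there are finitely many gaps, take $Z=K$; only starts for $K$ have then been used. Otherwise, enumerate the gaps and let $Z_n$ be $[0,\xb]$ with the first $n$ deleted. The points $x_{Z_n}\ge x_K$ are non-increasing in $n$. Their limit is a crossing and lies in $\bigcap_nZ_n=K$, so it equals $x_K$. Continuity of $W_r$ gives~\eqref{eq:upper}.

\vskip3pt\noindent\textbf{Lower bound.}
Fix $Z\in\mathcal Z$ and a start $(x,c)$. By the one-sided limits in Lemma~\ref{lem:hull}(ii), the running supremum of $U$ is continuous within each component. The floor is also right-continuous at $x$, because $U$ has right limit $L(x)\le c$ there. So $\ell$ is non-decreasing and continuous, apart from finitely many upward jumps. Each jump is at the right end $a$ of a deleted gap, on which $\ell$ is constant.

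If the first component has the form $(x,x']$ and is passed, this defines $x'$. Otherwise put $x'=x$. For small $\varepsilon>0$, define $r_\varepsilon$ as follows.
\begin{itemize}
\item On $[0,x]$, let $r_\varepsilon(y)=c\min\{1,y/\varepsilon\}$.
\item On $[x,T]$, take $\ell$, replace each jump at a point $a$ by a linear ramp on $[a-\varepsilon,a]$, and add $\varepsilon(y-x')_+$.
\end{itemize}
This is a profile with $r_\varepsilon(0)=0$ and $r_\varepsilon>0$ on $(\xb,T]$.

On each climbed component, $r_\varepsilon>\ell\ge U$. On $(x,x']$, we have $r_\varepsilon=c<L$. Every other passed component is compact, so the minimum of $L$ on it is attained and exceeds the level of the floor. Thus $r_\varepsilon<L$ there for small $\varepsilon$. Hence $r_\varepsilon$ has no crossing in $Z\cap(x,\xb]$.

Since $K\subseteq Z$, Lemma~\ref{lem:nec}(i) shows that every robust equilibrium of $N(r_\varepsilon)$ has size at most $x$. Its welfare is at most $W_{r_\varepsilon}(x)$, because $r_\varepsilon\le\lambda$ on $[0,x]$. By bounded convergence,
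\[
\frac{\OPT_{r_\varepsilon}}{W_{r_\varepsilon}(x)}\longrightarrow F(Z,x,c)\qquad(\varepsilon\downarrow0).
\]
So $\eta_M(\lambda)\ge F^*$.

\vskip3pt\noindent\textbf{All equilibria.}
It remains to show, in the two stated cases, that every non-trivial equilibrium of $\Pi(r_\varepsilon)$ has size at most $x$. The same limit then gives $\eta_M^{\all}\ge F^*$. For smooth $\lambda$ and $M\ge2$, this follows from Lemma~\ref{lem:nec}(ii).

Let $\lambda$ be regular, and suppose that there is an equilibrium of size $y>x$. By Lemma~\ref{lem:nec}(iii), $y\le\xb$. The component $(x,\xb]$ is climbed, so $r_\varepsilon(y)>U(y)$, and the same lemma forces $\lambda(y)=\lambda(0)$. Then $\Phi$ has slope $\lambda(0)$ on $[0,y]$. This gives $L(x)=\lambda(0)>c$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:classes}}
For curves in either class, $\lambda$ is locally Lipschitz and has one-sided derivatives at all points of $(0,T)$ where it is positive. We write $\sigma=|\lambda'_+(x)|$. For $\lambda\in\mathcal D_\beta$, the tangent inequality of the defining concave function reads
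\begin{equation}\label{eq:tangent}
\lambda(y)\le\lambda(x)-\sigma x\,\psi_\beta(y/x)\qquad\text{whenever }y>0,\ \lambda(y)>0 .
\end{equation}

\begin{lemma}\label{lem:reg}
If $\lambda\in\mathcal I_\rho$ with $\rho\ge-1$, or $\lambda\in\mathcal D_\beta$ with $\beta\ge-1$, then $\lambda$ is regular and $\Phi$ is non-increasing on $[\xb,T]$.
\end{lemma}
\begin{proof}
In the first case $1/\lambda$ is convex where $\lambda>0$, because $\psi_{-1}\circ\psi_\rho^{-1}$ is increasing and concave. For $v>0$, the set $\{\Phi\ge v\}=\{y:v/\lambda(y)-y\le0\}$ is therefore an interval. So $\Phi$ is non-increasing after $\xb$.

For $0<x<\xb$, let $a+by$ be a supporting line of $1/\lambda$ at $x$, so that $b\ge0$. If $a\le0$, then $\Phi(y)\le y/(a+by)\le\Phi(x)$ for $y\ge x$, contradicting $x<\xb$. So $a>0$, and the concave function $y/(a+by)$ lies above $\Phi$ and touches it at $x$. Thus $\Phi$ has a supporting line at every point of $(0,\xb)$, and is concave on $[0,\xb]$.

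In the second case, $\psi_\beta(u)=\int_1^uv^{\beta-1}dv\ge\psi_{-1}(u)=1-1/u$ for all $u>0$. So~\eqref{eq:tangent} gives $\Phi(y)\le(\lambda(x)-\sigma x)y+\sigma x^2$, which is a supporting line at $x$. Hence $\Phi$ is concave where $\lambda>0$, and it vanishes afterwards.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $0<x<T$, $0\le c<\lambda(x)$ and $d=\lambda(x)-c$, and suppose that $\sigma>0$.
\begin{enumerate}
\item[(i)] If $\lambda\in\mathcal I_\rho$ with $-1<\rho\le1$, then $\int_x^T(\lambda-c)_+\le d^2/((1+\rho)\sigma)$.
\item[(ii)] If $\lambda\in\mathcal D_\beta$ with $\beta>-1/M$, and $d\le Mx\sigma$, then $\int_x^T(\lambda-c)_+\le(B_M(\beta)-1)\,xd$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $u=\lambda-c$. For almost every $y>x$ with $u(y)>0$, concavity of $\psi_\rho\circ\lambda$ gives
\[
|u'(y)|\ge\sigma\Big(\frac{\lambda(y)}{\lambda(x)}\Big)^{1-\rho}\ge\sigma\Big(\frac{u(y)}{d}\Big)^{1-\rho},
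\]
where the second step uses $c\ge0$ and $\rho\le1$. So $u\le d^{1-\rho}u^\rho|u'|/\sigma$. The integral of $u^\rho|u'|$ over this range is at most $d^{1+\rho}/(1+\rho)$, and the claim follows.

(ii) By~\eqref{eq:tangent}, $(\lambda(vx)-c)_+\le d\,(1-\psi_\beta(v)/M)_+$ for $1\le v\le T/x$. The right side vanishes from $w=(1+M\beta)^{1/\beta}$ onwards, where $w=e^M$ if $\beta=0$. Integration by parts gives
\begin{equation}\label{eq:int}
\int_1^w\Big(1-\frac{\psi_\beta(v)}{M}\Big)dv=-1+\frac1M\int_1^wv^\beta dv=B_M(\beta)-1.
\end{equation}
The substitution $y=vx$ completes the proof.
\end{proof}

\noindent\textbf{Upper bounds.}
By Lemma~\ref{lem:reg} the curve is regular, so Theorem~\ref{thm:main} applies. Take a start $(x,c)$ and put $d=\lambda(x)-c$. If $x=T$ or $d=0$, then $F=1$. Otherwise we have $\phi_+(x)\ge\Phi'_+(x)=\lambda(x)-x\sigma$, including at $x=\xb$. So $c\ge L(x)$ implies $d\le Mx\sigma$. Since $\ell\ge c$ and $\int_0^x(\lambda-c)\ge xd$, Lemma~\ref{lem:tail} gives both bounds.

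\vskip3pt\noindent\textbf{Tight examples.}
These generalize the flat-topped examples of~\cite{AS}. Let $\lambda=1$ on $[0,1]$, and continue it for $y\ge1$ in one of two ways.
\begin{itemize}
\item For $\mathcal I_\rho$ with $-1\le\rho\le1$, define $\lambda$ by $\psi_\rho(\lambda(y))=-(y-1)/M$. Take $T=1+M/\rho$ if $\rho>0$, and let $T\to\infty$ otherwise. For $1<y<T$,
\[
g(y)=-(M+\rho)(y-1)|\lambda'(y)|\le0 .
\]
\item For $\mathcal D_\beta$ with $\beta\ge-1/M$, let $\lambda(y)=1-\psi_\beta(y)/M$. Take $T=w$ if $\beta>-1/M$, and let $T\to\infty$ otherwise. For $1<y<T$,
\[
g(y)=-(1+M\beta)\psi_\beta(y)/M\le0 .
\]
\end{itemize}
Each curve lies in its class and has $\lambda'_+(1)=-1/M$. Hence $L(1)=0$ and $U(1)=1$; when $M=1$, note that $\Phi'=g\le0$ beyond $1$, so $\xb=1$. Thus $(1,0)$ is a start. Its floor is identically $0$ by~\eqref{eq:regfloor}, and Theorem~\ref{thm:main} gives
\[
\eta_M(\lambda)\ge1+\int_1^T\lambda .
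\]
In the first family the integral equals or tends to $M/(1+\rho)$, and it diverges for $\rho=-1$. In the second it equals $B_M(\beta)-1$ by~\eqref{eq:int}. It diverges for $\beta=-1/M$, where $\lambda(y)=y^{-1/M}$. \qed

\section{Proofs from Section 5: Arbitrary Bundles}
\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
\emph{Prices.} Fix an order of the goods. Given a size $x>0$ and a cap $\mu\ge0$, take a min-cost allocation and begin with the prices $c_e(x_e)$. Process the goods in order. Raise the price of $e$ by $m_e=\min\{\mu,\Delta_e\}$, where $\Delta_e$ is the current price of the cheapest bundle avoiding $e$ minus that of the cheapest bundle. Take $\Delta_e=\infty$ if no bundle avoids $e$.

If $m_e>0$, then all currently cheapest bundles contain $e$, and they remain cheapest after the increase. So the family of cheapest bundles only grows. This has three consequences for the final prices.
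\begin{itemize}
\item All used bundles are cheapest, at the price $Q(x,\mu)=r(x)+\sum_em_e$.
\item If $m_e>0$, then $e$ is a virtual monopoly, and so $x_e=x$.
\item If $m_e<\mu$, then some cheapest bundle avoids $e$.
\end{itemize}
By Lemma~\ref{lem:flow}, $Q$ is continuous, since it is built from finitely many sums, differences and minima of continuous functions.

\emph{Clearing the market.} Let $x_0$ be the last crossing of $r$, and let $\tau_0=((M-1)\lambda(x_0)+r(x_0))/M$. Move a point $(x,\tau)$ continuously from $(x_0,\tau_0)$ as follows. On the \emph{first leg}, follow the monotone curve $\{\phi_+(x)\le\tau\le\phi_-(x)\}$ to $(\xb,0)$. Then lower $\tau$ to $-1$, and finally raise $x$ to $T$. Throughout, use the cap $\mu=\lambda(x)-\tau\ge0$.

Initially $Q\le r(x_0)+M\mu=\lambda(x_0)$. Stop at the first point where $Q=\lambda(x)$. If there is none, stop at the end, where $x=T$ and $Q<\lambda(T)$. In either case the allocation is a best response, $x\ge x_0$, and $r(x)\le\lambda(x)$. Thus $W_r(x)\ge W_r(x_0)$. Inequality~\eqref{eq:upper} was proved for every profile, so the efficiency is at most $\eta_M(\lambda)$.

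At the stopping point we also have
\begin{equation}\label{eq:right}
\Phi(y)-\Phi(x)\le\tau_+\cdot(y-x)\qquad\text{for }y\ge x,
\end{equation}
where $\tau_+=\max\{\tau,0\}$. On the first leg this is Lemma~\ref{lem:hull}(i), and afterwards it holds because $\Phi$ is non-increasing on $[\xb,T]$.

\emph{Stability.} Put $\tau_e=Q-m_e\ge0$. Seller $e$ currently earns $c_e(x_e)x_e-C_e(x_e)+m_ex\ge0$. Suppose that it deviates and sells $y>0$. Every bundle containing $e$ previously cost at least $Q$, and the new total volume is at least $y$. So the new price of $e$ is at most $c_e(x_e)+\lambda(y)-\tau_e$. By~\eqref{eq:conv}, the deviation is unprofitable provided that
\begin{equation}\label{eq:need}
\Phi(y)-\tau_ey\le m_ex .
\end{equation}

If $m_e=\mu$, then $\mu\le Q\le\lambda(x)$, so we stopped on the first leg. Hence $Q=\lambda(x)$ and $\tau_e=\tau$, and~\eqref{eq:need} follows from Lemma~\ref{lem:hull}(i).

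If $m_e<\mu$, a price increase loses all sales. A decrease is useless when $m_e=0$, by~\eqref{eq:conv}. When $m_e>0$, a decrease puts $e$ in every cheapest bundle and leads to sales $y\ge x$. If $x=T$, this gains nothing. Otherwise $Q=\lambda(x)$ and $\tau_e\ge\tau_+$, so~\eqref{eq:right} gives~\eqref{eq:need}.

\emph{The bound with $V(x)$.} If $x=T$ or $\lambda(x)=r(x)$, the equilibrium is optimal. Otherwise $Q=\lambda(x)$ and $V(x)\ge1$. By~\eqref{eq:right}, each markup satisfies
\[
m_e\le\lambda(x)-\tau_+\le\lambda(x)-\Phi'_+(x)=x\sigma .
\]
So $d=\lambda(x)-r(x)\le V(x)\,x\sigma$. The lost welfare is at most $\int_x^T(\lambda-r(x))_+$, and $W_r(x)\ge xd$. Now apply Lemma~\ref{lem:tail} with $V(x)$ in place of $M$.
\end{proof}

\section{Proofs from Section 6: Multiple-Source Networks}
\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Put $m_e=p_e-c_e(x_e)\ge0$, and let $d_i$ be the sum of $m_e$ over the monopolies of market $i$. By robustness, every path of market $i$ has total markup $d_i$. So its used paths have the least marginal cost, namely $r_i=P_i-d_i\ge0$.

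Consider any other flow, with loads $y_e$ and volumes $q_i'$. By convexity,
\[
\sum_e\big(C_e(y_e)-C_e(x_e)\big)\ge\sum_ec_e(x_e)(y_e-x_e)\ge\sum_ir_i(q'_i-q_i).
\]
Also $\lambda_i\ge r_i$ on $[0,q_i]$. Hence, if $W$ is the equilibrium welfare,
\[
\OPT-W\le\sum_{i\in I}\int_{q_i}^{T_i}(\lambda_i-r_i)_+,\qquad\text{where } I=\{i:q_i<T_i,\ d_i>0\}.
\]
For $i\in I$ we have $\lambda_i(q_i)=P_i>0$. Let $\sigma_i$ be the absolute value of the right derivative of $\lambda_i$ at $q_i$.

Fix $e$ with $m_e>0$, and let $I_e$ be the set of markets in $I$ of which $e$ is a monopoly. Lower $p_e$ by a small $\delta>0$. There is a best response in which each $i\in I_e$ increases its volume by $\Delta_i$, where $\lambda_i(q_i+\Delta_i)=P_i-\delta$, and all other markets keep their flows. Since market $i$ is served, $\Delta_i\to0$ and $\delta/\Delta_i\to\sigma_i$ as $\delta\downarrow0$. The profit of $e$ changes by
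\[
(m_e-o(1))\sum_{i\in I_e}\Delta_i-\delta x_e ,
\]
which cannot be positive. Dividing by $\delta$ shows that $\sigma_i>0$ for $i\in I_e$, and that
\[
m_e\sum_{i\in I_e}\frac1{\sigma_i}\le x_e .
\]
Every $i\in I$ belongs to some $I_e$. By Lemma~\ref{lem:tail}(i), and then Cauchy--Schwarz applied to the at most $M$ terms of each $d_i$,
\[
(1+\rho)(\OPT-W)\le\sum_{i\in I}\frac{d_i^2}{\sigma_i}
\le M\sum_{e:\,m_e>0}m_e^2\sum_{i\in I_e}\frac1{\sigma_i}
\le M\sum_em_ex_e\le MW .
\]
The last step holds because buyers have non-negative utility and, by~\eqref{eq:conv}, seller $e$ earns at least $m_ex_e$.

For tightness, take a single market with the extremal curve for $\mathcal I_\rho$ from the proof of Theorem~\ref{thm:classes}, on a path of $M$ free edges. The profile $r\equiv0$ crosses at $1$. The equilibrium of Lemma~\ref{lem:suff} is robust, serves the market, and has efficiency $1+\int_1^T\lambda$.
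\end{proof}

\end{document}
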